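\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{\bf A short proof of Horsley's theorem on embedding partial Steiner triple systems with few triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Horsley states that a partial Steiner triple system on $u\geq 62$ points with no more
than $\frac{u^2}{50}-\frac{11u}{100}-\frac{116}{75}$ triples can be embedded in a Steiner triple
system of every admissible order $v\geq\frac{8u+17}{5}$. We give a short proof with the same
constants. The idea is to set aside some vertex-disjoint triangles at the start, so that the graph
remaining at the end is cubic and becomes bipartite when these triangles are contracted. We assume
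only the edge colouring theorems of K\"onig and Vizing and the classical result on maximum partial
Steiner triple systems.
\end{abstract}

\section{Introduction}

A \emph{partial Steiner triple system of order $u$} consists of a set $U$ of $u$ points and a set
$\mathcal{A}$ of $3$-element subsets of $U$, called \emph{triples}, no two of which share more than
one point. When every two points lie in a triple, it is a \emph{Steiner triple system}. The orders
of Steiner triple systems are the positive integers congruent to $1$ or $3$ modulo $6$ \cite{Ki},
and these are said to be \emph{admissible}. A Steiner triple system $(V,\mathcal{B})$ is an
\emph{embedding} of $(U,\mathcal{A})$ if $U\subseteq V$ and $\mathcal{A}\subseteq\mathcal{B}$.

Treash \cite{Tr} showed that a finite embedding always exists. The order required was lowered in
stages \cite{Li,AnHiMe,Br}, until Bryant and Horsley proved the following conjecture of Lindner.

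\begin{theorem}[\cite{BrHo}]\label{LindnerTh}
If $v$ is admissible and $v\geq 2u+1$, then every partial Steiner triple system of order $u$ has an
embedding of order $v$.
\end{theorem}

No smaller bound holds for all systems \cite{CoRo}, and deciding whether a given system has a
smaller embedding is NP-complete \cite{Co}. Building on his work in \cite{HoSmall}, Horsley showed
that one can do substantially better when there are not too many triples. Our purpose is to give a
simpler proof of his result.

\begin{theorem}[\cite{HoFew}]\label{MainTheorem}
Let $u\geq 62$ and let $v\geq\frac{8u+17}{5}$ be admissible. If $(U,\mathcal{A})$ is a partial
Steiner triple system of order $u$ with
$|\mathcal{A}|\leq\frac{u^2}{50}-\frac{11u}{100}-\frac{116}{75}$, then it has an embedding of order
$v$.
\end{theorem}

We deduce this from a statement about partitioning the edges of a graph into triangles.

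\begin{theorem}\label{GraphTheorem}
Let $G$ be a graph of order $v\geq 103$ whose degrees are all even and whose number of edges is
divisible by $3$. If at least $\frac{3v+17}{8}$ vertices have degree $v-1$, and the complement of
$G$ has at most $\frac{1}{128}(3v^2-46v-165)$ edges, then $G$ has a triangle decomposition.
\end{theorem}

This contains the companion result \cite[Theorem 3]{HoFew}, in which the bound on the complement is
$\frac{1}{128}(3v^2-54v-409)$. (Numbered references to \cite{HoFew} are to its arXiv version.) That
result was later used in \cite{BrDeHo} to study the complexity of embedding problems.

Two more recent results are related, but neither gives Theorem \ref{MainTheorem}. Nenadov, Sudakov
and Wagner \cite{NeSuWa} found embeddings of order $u+O(\sqrt{|\mathcal{A}|})$ when $u$ is large
and $|\mathcal{A}|\leq\varepsilon u^2$, for some small $\varepsilon>0$. Delcourt and Postle
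\cite{DePo} proved Nash-Williams' conjecture that the two divisibility conditions in Theorem
\ref{GraphTheorem} suffice for all large graphs of minimum degree at least $\frac{3v}{4}$. Here the
order may be as small as $103$ and the minimum degree may be about $\frac{3v}{8}$.

As in \cite{HoFew}, we first add triples on the old points until the uncovered pairs form a sparse
graph, then colour the edges of that graph with new points, and then cover the pairs of new points
one at a time. The main simplification is in how the construction ends. The proof in \cite{HoFew}
holds back five points and incorporates them using Lemma 18 of \cite{HoSmall}. That lemma needs a
packing with cycles of several lengths, together with a system of even paths and cycles, and
preparing for it takes four further lemmas (Lemmas 5, 6, 7 and 13 of \cite{HoFew}). We instead hold
back three points and a family of vertex-disjoint triangles, and finish with one application of
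K\"onig's theorem. All of our packings then consist of triangles. We also replace the case analysis
used for covering pairs of new points by a short parity argument. We use neither Theorem
\ref{LindnerTh} nor any result of \cite{HoSmall,HoFew}; ideas taken from earlier work are credited
where they appear.

\section{Background and Notation}\label{Background}

Graphs are simple unless they are called multigraphs. We write $K_T$ for the complete graph on a
set $T$, $\Delta(G)$ for the maximum degree of $G$, and $(x,y,z)$ for the triangle with vertices
$x,y,z$. The graph $G-H$ is obtained from $G$ by deleting the edges of $H$. The \emph{join}
$G\vee H$ of vertex-disjoint graphs is obtained from their union by adding all edges between them.
A graph is \emph{even} if all its degrees are even, and \emph{cubic} if they all equal $3$.

A \emph{packing} of $G$ is a set of edge-disjoint triangles in $G$. It \emph{covers} the edges of
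these triangles, and its \emph{leave} is the spanning subgraph formed by the other edges of $G$.
Passing from $G$ to the leave preserves the parity of each degree. A packing that covers every edge
is a \emph{triangle decomposition}. We rely on three classical facts.
\begin{itemize}
\item (Vizing \cite{Vi}) Every graph $G$ has a proper edge colouring with $\Delta(G)+1$ colours.
\item (K\"onig \cite{Ko}) Every cubic bipartite multigraph has a proper edge colouring with three
colours.
\item (Kirkman \cite{Ki}, Sch\"onheim \cite{Sc}) For odd $u$, the complete graph $K_u$ has a
packing whose leave has at most four edges.
\end{itemize}

\begin{defn}
Let $H$ be a graph with vertex set $U$, and consider packings of $H\vee K_T$. The elements of $T$
are called \emph{colours}. A vertex $x\in U\cup T$ \emph{misses} a colour $a$ if $xa$ is an edge of
the leave. Two packings are \emph{equivalent} if there is a bijection between them that preserves
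the intersection of each triangle's vertex set with $U$.
\end{defn}

Equivalent packings cover the same edges of $H$ and the same number of edges of $K_T$, and each
vertex of $U$ misses the same number of colours in both.

We move between equivalent packings by a standard form of path switching (see \cite{AnHiMe,BrHo}).
Given a packing $\mathcal{P}$ and distinct colours $a$ and $b$, let $\Gamma_{ab}$ be the graph on
$(U\cup T)\setminus\{a,b\}$ in which $xy$ is an edge when $(a,x,y)$ or $(b,x,y)$ belongs to
$\mathcal{P}$. It is a union of two matchings, so its components are paths, cycles and isolated
vertices. A vertex has degree $1$ precisely when it misses exactly one of $a$ and $b$, and a vertex
that misses both is isolated. To \emph{switch} on a path component of $\Gamma_{ab}$ is to
interchange $a$ and $b$ in the triangles corresponding to its edges. The result is an equivalent
packing. Each end of the path now misses the opposite one of $a$ and $b$, and the leave is otherwise
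unchanged.

\section{Preliminary Results}\label{Preliminary}

Throughout this section $H$ is a graph with vertex set $U$ and $T$ is a set of colours. Our first
lemma uses switches to make given vertices miss distinct colours. Its proof adapts the proof of
Vizing's theorem due to Ehrenfeucht, Faber and Kierstead \cite{EhFaKi}, in the form given by
Schrijver \cite[Chapter 28]{Schr}.

\begin{lemma}\label{distinctColours}
Let $\mathcal{P}$ be a packing of $H\vee K_T$, let $C\subseteq T$, and let $x_1,\ldots,x_k$ be
vertices of $U$, not necessarily distinct, where $1\leq k\leq|C|$. For each $i$ let
$C_i\subseteq C$ be a set of colours missed by $x_i$. Suppose that $|C_1|=1$, that $|C_i|=2$ for
$i\geq 2$, and that $C_i\cap C_j=\emptyset$ whenever $i\neq j$ and $x_i=x_j$. Then, after some
switches involving only colours in $C$, there are distinct $e_1,\ldots,e_k\in C$ such that $x_i$
misses $e_i$ for each $i$.
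\end{lemma}

\begin{proof}
We first arrange that some colour lies in exactly one of the sets $C_i$. Suppose that none does.
The sizes of the sets add to $2k-1$, which is odd and less than $2|C|$. So some colour $a$ lies in
an odd number of the sets, and some colour $b\in C$ lies in none. The vertices $x_i$ with
$a\in C_i$ are distinct and have degree at most $1$ in $\Gamma_{ab}$, so each component contains at
most two of them. Hence some component contains exactly one of them, say $x_i$. If $x_i$ is
isolated then it already misses $b$; otherwise switch on this component so that it does. Replace
$a$ by $b$ in $C_i$. No other set belonging to a vertex of this component contains $a$ or $b$, so
the hypotheses still hold, and now $b$ lies in exactly one set.

So let $e_i$ be a colour that lies in $C_i$ and in no other set. If $k=1$ we are done. Otherwise
remove the $i$th vertex and set from the list, and remove $e_i$ from $C$. If $i=1$, also discard
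one element of $C_2$. Now apply induction on $k$. The remaining switches do not involve $e_i$, so
$x_i$ continues to miss it.
\end{proof}

The next lemma will let us cover the edges of $K_T$ one at a time. It is a version of
\cite[Lemma 9]{HoFew}, and we use it in the same way; that method goes back to
\cite[Lemma 5.1]{BrHo}.

\begin{lemma}\label{commonColour}
Let $\mathcal{P}$ be a packing of $H\vee K_T$ in which every triangle meets $U$ and every vertex of
$U$ misses a colour. Suppose that $y\in U$ misses at least two colours and that $b\in T$ misses at
least one. Then there is an equivalent packing in which $y$ and $b$ miss a common colour, and in
which $b$ is missed by the same vertices of $U$ as in $\mathcal{P}$.
\end{lemma}

\begin{proof}
Let $C=T\setminus\{b\}$, and let $(b,c_i,x_i)$, for $2\leq i\leq k$, be the triangles of
$\mathcal{P}$ that contain $b$ and a second colour $c_i$. Then $x_2,\ldots,x_k$ are distinct
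vertices of $U$, and $k\leq|C|$ because $b$ misses a colour. For $i\geq 2$ choose a colour $d_i$
missed by $x_i$, and put $C_i=\{c_i,d_i\}\subseteq C$. Put $x_1=y$ and $C_1=\{d_1\}$, where $d_1$
is one of the colours missed by $y$, chosen as follows. If $y=x_i$ for some $i\geq 2$, then $y$
does not miss $b$ or $c_i$, and we take $d_1\neq d_i$. Otherwise we take $d_1\neq b$.

Delete these $k-1$ triangles and apply Lemma \ref{distinctColours}, obtaining distinct colours
$e_1,\ldots,e_k\in C$. After the deletion no triangle contains both $b$ and a colour in $C$, so the
switches do not alter any triangle containing $b$. We may therefore add the triangles
$(b,e_i,x_i)$ for $2\leq i\leq k$. This gives the required packing, with $y$ and $b$ both missing
$e_1$.
\end{proof}

\section{Construction}\label{Construction}

In this section we decompose $L\vee K_{t+3}$ into triangles, where $L$ is a suitable dense graph of
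order $t+2p$. Lemma \ref{reserve} sets aside $p$ vertex-disjoint triangles of $L$ and packs most of
the remaining edges. Lemma \ref{sparseLeave} lowers the maximum degree of the leave, and Lemma
\ref{complete} finishes the decomposition. In the first two lemmas we assume that $t$, $p$ and $m$
are integers such that
\begin{equation}\label{params}
t\text{ is odd},\qquad p\geq 13,\qquad t\geq 3p-6,\qquad 2m+4\leq t(p-1).
\end{equation}

Like \cite[Lemma 12]{HoFew}, the first lemma starts from a maximum packing of a complete graph. We
position that packing so that it contains the triangles to be set aside. For this we need it to
have many disjoint triangles, which follows from an exchange argument of the kind used by Lindner
and Phelps \cite{LiPh}.

\begin{lemma}\label{reserve}
Assume \eqref{params}, and let $L$ be a graph of order $u=t+2p$ whose complement has $m$ edges.
Then $L$ contains a union $F$ of $p$ vertex-disjoint triangles such that $L-F$ has a packing whose
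leave has at most $t(p-1)$ edges.
\end{lemma}

\begin{proof}
Choose $\lfloor u/3\rfloor$ disjoint triples of vertices uniformly at random. Each fails to be a
triangle of $L$ with probability at most $3m/\binom{u}{2}$, so the expected number of triangles is
at least
$$\frac{u-2}{3}-\frac{2m}{u-1}\;\geq\;\frac{u-2}{3}-\frac{t(p-1)}{u-1}
\;=\;p-1+\frac{t(t-2p+3)-(p-1)(2p-1)}{3(u-1)}.$$
As $t\geq 3p-6$, the last numerator is at least $p^2-12p+17>0$. So $L$ contains a union $F$ of $p$
vertex-disjoint triangles.

Let $\mathcal{M}$ be a packing of $K_u$ whose leave has at most four edges, and let $\mathcal{N}$
be a largest set of vertex-disjoint triangles in $\mathcal{M}$. Suppose that
$|\mathcal{N}|\leq p-1$. The set $X$ of vertices in no triangle of $\mathcal{N}$ has size
$n\geq t-p+3\geq 2p-3$ and contains no triangle of $\mathcal{M}$. For $z\notin X$, the edges $xy$
of $K_X$ with $(x,y,z)\in\mathcal{M}$ form a matching. Consider the three matchings arising from
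one triangle of $\mathcal{N}$. Two edges from different matchings must meet, since otherwise that
triangle could be exchanged for two. So if one of the matchings has three or more edges, the other
two are empty. Together they therefore have at most $\max(\frac n2,6)=\frac n2$ edges. Counting the
edges of $K_X$ gives $\binom{n}{2}-4\leq(p-1)\frac n2$, that is, $n(n-p)\leq 8$. This is false, so
$|\mathcal{N}|\geq p$.

We can thus relabel $\mathcal{M}$ so that it is a packing of $K_{V(L)}$ containing the triangles of
$F$. Discard these triangles, and also every triangle that is not a subgraph of $L$. There are at
most $m$ of the latter, each with at most two edges in $L$. What remains is a packing of $L-F$
whose leave has at most $2m+4\leq t(p-1)$ edges.
\end{proof}

The exchange of triangles in the next proof is also taken from \cite[Lemma 12]{HoFew}.

\begin{lemma}\label{sparseLeave}
Let $L$ and $F$ be as in Lemma \ref{reserve}, and suppose also that $L$ is even and
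$|E(L)|\equiv t(p-1)\pmod 3$. Then $L-F$ has a packing whose leave $H$ satisfies $|E(H)|=t(p-1)$
and $\Delta(H)\leq t-3$.
\end{lemma}

\begin{proof}
Define the integer $q$ by $|E(L-F)|=3q+t(p-1)$. By \eqref{params},
$$6q\geq u(u-1)-6p-3t(p-1)+4=t(t+p+2)+4(p-1)^2\geq 16p^2-44p+28>12p^2,$$
so $q>2p^2$. The packing given by Lemma \ref{reserve} has at least $q$ triangles, so $L-F$ has
packings with exactly $q$ triangles. The leave of any of these is even and has $t(p-1)$ edges.
Choose one, $\mathcal{P}$, whose leave $H$ minimises
$$\sum_{x\in V(L)}\max\bigl(0,\,\deg_H(x)-(t-3)\bigr),$$
and suppose for a contradiction that some vertex $a$ has $\deg_H(a)\geq t-1$.

Let $S=\{x:\deg_H(x)\geq t-3\}$. Any $s=\lceil\frac{3p}{2}\rceil$ vertices of $S$ would be incident
with at least $s(t-3)-\binom{s}{2}\geq\frac{3p}{2}\bigl(t-\frac{3p+11}{4}\bigr)$ edges of $H$. This
exceeds $t(p-1)$ by
$$\tfrac18\bigl(4t(p+2)-9p^2-33p\bigr)\geq\tfrac38(p^2-11p-16)>0,$$
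so $|S|\leq\frac{3p-1}{2}$. Each vertex of $S$ lies in at most $\frac12(u-1-(t-3))=p+1$ triangles
of $\mathcal{P}$. Since $|S|(p+1)<2p^2<q$, some triangle $R\in\mathcal{P}$ is disjoint from $S$.

Let $N$ be a set of $t-1$ neighbours of $a$ in $H$. Call a pair of vertices of $N$ \emph{blocked}
if it is not an edge of $L-F$, or if it forms a triangle of $\mathcal{P}$ with a vertex of $S$
(which cannot be $a$). At most $m+(t-1)$ pairs are blocked in the first way, and at most
$(|S|-1)(p+1)\leq\frac32(p^2-1)$ in the second. Twice the number of unblocked pairs is therefore at
least
$$(t-1)(t-4)-2m-3(p^2-1)\geq t(t-p-4)-3p^2+11\geq 3p^2-42p+71>0.$$
Let $xy$ be unblocked. If $xy\in E(H)$, replace $R$ by $(a,x,y)$. Otherwise $\mathcal{P}$ contains
a triangle $(x,y,z)$ with $z\notin S$, and we replace that triangle by $(a,x,y)$. Either way, the
degree of $a$ in the leave falls by $2$. Any vertex whose degree rises is outside $S$, so its
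degree rises by $2$ from at most $t-5$. This contradicts the choice of $\mathcal{P}$.
\end{proof}

We now come to the step that uses $F$. It rests on the familiar fact that a cubic graph is
$3$-edge-colourable if it becomes so when a triangle is contracted.

\begin{lemma}\label{complete}
Let $t$ and $p$ be positive integers with $t$ odd, and let $H$ be an even graph on a set $U$ of
$t+2p$ vertices with $|E(H)|=t(p-1)$ and $\Delta(H)\leq t-3$. If $F$ is a union of $p$
vertex-disjoint triangles in $K_U-H$, then $(H\cup F)\vee K_{t+3}$ has a triangle decomposition.
\end{lemma}

\begin{proof}
Partition the vertices of $K_{t+3}$ into a set $T$ of $t$ colours and a set $Z$ of size $3$. For
$x\in U$, put $\tau(x)=1$ if $x\in V(F)$ and $\tau(x)=3$ otherwise. Then
$$\sum_{x\in U}\tau(x)=3p+3(t-p)=3t.$$
Call a packing of $H\vee K_T$ \emph{good} if it covers every edge of $H$, each of its triangles
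meets both $U$ and $T$, and each $x\in U$ misses at least $\tau(x)$ colours. A packing equivalent
to a good one is good. By Vizing's theorem $H$ has a proper edge colouring with colours from $T$,
and joining each edge to its colour gives a good packing.

Every vertex has odd degree in $H\vee K_T$, and hence in the leave of any packing. Also, if a good
packing covers exactly $r$ edges of $K_T$, then the number of edges between $U$ and $T$ in its
leave is
\begin{equation}\label{count}
t(t+2p)-2t(p-1)-2r=3t+2\left(\tbinom{t}{2}-r\right).
\end{equation}

\smallskip\noindent{\bf Step 1: covering $K_T$.}
Take a good packing with $r$ as large as possible, and suppose that $r<\binom t2$. Then some colour
$b$ misses another colour. By \eqref{count} and parity, some $y\in U$ misses at least $\tau(y)+2$
colours. By Lemma \ref{commonColour} we may assume that $y$ and $b$ miss a common colour $c$. Now
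$c$ misses $b$, so we can apply the lemma again with $c$ in place of $b$. Afterwards $y$ still
misses $c$, and $y$ and $c$ miss a common colour $d$. Adding $(y,c,d)$ gives a good packing with
larger $r$, a contradiction. So $r=\binom t2$, and by \eqref{count} each $x\in U$ misses exactly
$\tau(x)$ colours.

\smallskip\noindent{\bf Step 2: balancing the colours.}
Among the good packings that cover $K_T$, choose $\mathcal{P}$ so that its leave $B$ minimises
$\sum_{a\in T}\deg_B(a)^2$. The degrees of the colours in $B$ are odd and have average $3$. If they
are not all $3$, there are colours $a$ and $b$ with $\deg_B(a)\geq 5$ and $\deg_B(b)=1$. Then more
vertices miss $a$ but not $b$ than miss $b$ but not $a$, so both ends of some path component of
$\Gamma_{ab}$ miss $a$. Switching on it lowers $\deg_B(a)$ by $2$ and raises $\deg_B(b)$ to $3$,
contradicting the choice of $\mathcal{P}$. So every colour has degree $3$ in $B$.

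\smallskip\noindent{\bf Step 3: adding $Z$.}
The graph $B$ is bipartite with parts $U$ and $T$, and by the definition of $\tau$ the graph
$B\cup F$ is cubic. Contracting each triangle of $F$ to a single vertex gives a cubic bipartite
multigraph with edge set $E(B)$. By K\"onig's theorem, this has a proper edge colouring by the
three elements of $Z$. The three edges of $B$ that meet a triangle of $F$ then have different
colours. Give each edge of the triangle the colour of the edge of $B$ at the opposite vertex. This
yields a proper edge colouring $\gamma$ of $B\cup F$, in which each vertex of $U\cup T$ meets each
element of $Z$ exactly once. Hence
$$\mathcal{P}\;\cup\;\{(x,y,\gamma(xy)):xy\in E(B\cup F)\}\;\cup\;\{K_Z\}$$
is the required triangle decomposition.
\end{proof}

\section{Main Result}\label{Main}

It remains to choose $t$ and $p$.

\begin{proof}[Proof of Theorem \ref{GraphTheorem}]
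Let $m$ be the number of edges in the complement of $G$. Since $v-1$ occurs as a degree, $v$ is
odd. Let $t$ be the largest odd integer with $8t\leq 3v-7$, and define integers $j$ and $p$ by
$8t=3v-j$ and $v=2t+2p+3$. Then $j$ is odd, $7\leq j\leq 21$ and $8p=v+j-12$. Thus $8p\geq 98$,
which gives $p\geq 13$, and $8(t-3p)=36-4j\geq-48$, which gives $t\geq 3p-6$. Moreover
$$64\,t(p-1)=(3v-7)(v-13)+(j-7)(2v+13-j)\geq 3v^2-46v+91\geq 64(2m+4).$$
So \eqref{params} holds.

Because $t+3\leq\frac{3v+17}{8}$, we can write $G=L\vee K_{t+3}$, where $L$ has order $t+2p$ and
its complement has $m$ edges. The graph $L$ is even because $G$ and $t+3$ are. Also
$|E(L)|\equiv t(p-1)\pmod 3$, because
$$|E(G)|=|E(L)|-t(p-1)+3\left(tp+2p+\tbinom{t+2}{2}\right).$$
By Lemmas \ref{reserve} and \ref{sparseLeave}, the edges of $L$ can be partitioned into the
triangles of a packing and two graphs $F$ and $H$ that satisfy the hypotheses of Lemma
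\ref{complete}. That lemma decomposes the rest of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Let $V\supseteq U$ be a set of size $v$, and let $G$ be obtained from $K_V$ by deleting the pairs
that lie in triples of $\mathcal{A}$. Since $v$ is admissible, $G$ is even and its number of edges
is divisible by $3$. We have $62\leq u\leq\frac{5v-17}{8}$. So $v\geq 103$, and at least
$v-u\geq\frac{3v+17}{8}$ vertices of $G$ have degree $v-1$. The bound on $|\mathcal{A}|$ increases
with $u$ in this range, and substituting $\frac{5v-17}{8}$ for $u$ shows that the complement of $G$
has
$$3|\mathcal{A}|\leq\frac{3v^2-46.8v-469.48}{128}<\frac{3v^2-46v-165}{128}$$
edges. By Theorem \ref{GraphTheorem}, $G$ has a triangle decomposition. Its triples, together with
those of $\mathcal{A}$, form an embedding of order $v$.
\end{proof}

\end{document}
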